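\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\LK}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tube}{\operatorname{Tube}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dett}{\operatorname{det}_2}
\newcommand{\essinf}{\operatorname{ess\,inf}}

\title{Convex sets, random fields and tubes in Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
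Taylor and Vadlamani proved a tube formula on Wiener space for small tubes around sublevel sets of smooth, nondegenerate, $H$-convex functionals with two exponential moments. We prove it for every radius and every convex set with nonempty interior, with no further assumption, and we find the exact growth rate of its coefficients. For general smooth $H$-convex functionals we show that the formula always holds as an asymptotic expansion, holds exactly when it converges absolutely, and can fail without the exponential moments. The associated Gaussian kinematic formula needs no exponential moments. It holds for all twice differentiable nondegenerate Wiener functionals and for all closed convex sets with nonempty interior.
\end{abstract}

\section{Introduction and motivation}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$ and $B_n$ the unit ball. For a convex body $K$, the Gaussian tube formula
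\begin{equation}\label{eq:finite}
\gamma_n(K+\rho B_n)=\sum_{j\ge0}\frac{\rho^j}{j!}\M_j(K),\qquad\rho\ge0,
\end{equation}
defines the \emph{Gaussian Minkowski functionals} (GMFs) $\M_j(K)$. It asks nothing of the boundary of $K$ and nothing of the radius. We want to know how much of this survives in infinite dimensions.

\subsection{The expected Euler characteristic}

The GMFs matter mainly because of the Gaussian kinematic formula \cite{Ta,AT}. If $y$ is a vector of $n$ independent copies of a smooth, centered, unit variance Gaussian field on a compact $m$-manifold $M$, then for suitable $A\subset\R^n$
\begin{equation}\label{eq:gkf}
\E\,\chi\{t\in M:y(t)\in A\}=\sum_{j=0}^m(2\pi)^{-j/2}\LK_j(M)\,\M_j(A).
\end{equation}
Here $\chi$ is the Euler characteristic, and the $\LK_j(M)$ are the Lipschitz--Killing curvatures of the metric induced by the field.

\subsection{Earlier work on Wiener space}

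Let $(X,H,\mu)$ be an abstract Wiener space, with tubes measured in the norm of $H$. Taylor and Vadlamani \cite[Theorem 5.1]{TV} extended \eqref{eq:finite} to $A=\{F\le u\}$, for small $\rho$. They assume that $F$ is $H$-convex, nondegenerate and in $D^{\infty-}_{2+\eps}$, and that $\eta=DF/|DF|$ satisfies
\begin{equation}\label{eq:TV}
\E\,e^{\rho\,\delta\eta}<\infty,\qquad\E\,e^{\rho^2\|D\eta\|^2}<\infty\qquad\text{for all $\rho$ near }0.
\end{equation}
Again under \eqref{eq:TV}, they proved \eqref{eq:gkf} for a class of stochastic integrals \cite[Theorem 6.1]{TV}. We know of no later improvement of either theorem. Condition \eqref{eq:TV} is restrictive: it fails for $F(\omega)=\int_0^1\omega^2$ (Remark \ref{rem:ball}).

Without smoothness, the closest result concerns the first order. Caselles, Lunardi, Miranda and Novaga \cite{CLMN} showed that open convex sets have finite perimeter, and they constructed a closed convex set with infinite perimeter. Tsirelson's Steiner formula and the Steiner entire function studied in \cite{DGZ} concern a different object, the intrinsic volumes of compact subsets of $H$.

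\subsection{Our object of study: Sets with no regularity}

We prove the following.
\begin{enumerate}
\item If $A$ is convex and $\mu(\lambda A)>0$ for some $\lambda\in(0,1)$, the tube formula holds for \emph{all} $\rho\ge0$. This covers every convex set with nonempty interior, and for these sets, apart from $X$ itself, $\limsup_j(|\M_j(A)|/\sqrt{j!})^{1/j}=1$ (Theorem \ref{thm:convex}).
\item If $F\in D^{\infty-}_2$ is $H$-convex, the formula holds as an asymptotic expansion to all orders, with no nondegeneracy or exponential moment assumption. It holds exactly when it converges absolutely (Theorem \ref{thm:Hconvex}). This contains \cite[Theorem 5.1]{TV}.
\item The asymptotic expansion cannot in general be improved to an identity: \cite[Theorem 5.1]{TV} becomes false if \eqref{eq:TV} is deleted (Theorem \ref{thm:counter}).
\item Formula \eqref{eq:gkf} holds for every nondegenerate $F\in D^{\infty-}_2$ (Theorem \ref{thm:gkf}), and for every closed convex set with nonempty interior (Theorem \ref{thm:gkfconvex}).
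\end{enumerate}
For example, let $B^t(\cdot)$, $t\in M$, be a smoothly correlated family of Brownian motions, as in \cite{TV}. Then \eqref{eq:gkf} applies to the set of $t$ with $\max_{s\le1}B^t(s)\le u$, for any $u>0$.

Section \ref{sec:finite} contains the dimension-free estimate behind the results on convex sets. In Section \ref{sec:infinite} we write the GMFs as volume integrals, which lets us avoid quasi-sure analysis. Section \ref{sec:key} supplies the approximations, Section \ref{sec:tube} the tube formulae, and Section \ref{sec:app} the applications to random fields.

\section{Preliminaries I: A dimension-free estimate}\label{sec:finite}

Write $d_E$ for the distance to a set $E$ and $\Phi$ for the standard normal distribution function. By the Gaussian isoperimetric inequality, if $\gamma_n(E)\ge\Phi(-\alpha)$ with $\alpha\ge0$, then
\begin{equation}\label{eq:iso}
\gamma_n(d_E\ge s)\le1-\Phi(s-\alpha)\le e^{-s^2/2+\alpha s},\qquad s>0.
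\end{equation}
The same holds for $\mu$ and the distance along $H$.

Let $K\subset\R^n$ be a convex body with smooth boundary. At $x\in\partial K$ let $\nu$ be the outer unit normal and $\kappa_i\ge0$ the principal curvatures, and put
\[
b=\langle x,\nu\rangle,\qquad Q(z)=\prod_i(1+z\kappa_i).
\]
Let $da$ be surface measure weighted by the Gaussian density. In the coordinates $x+r\nu$, $r>0$, on the complement of $K$, we have $d_K=r$ and
\begin{equation}\label{eq:normal}
d\gamma_n=Q(r)e^{-rb-r^2/2}\,da\,dr.
\end{equation}
So $V_K(\rho)=\gamma_n(K+\rho B_n)$ extends to an entire function, with $V_K'(z)=\int_{\partial K}Q(z)e^{-zb-z^2/2}\,da$.

Normal rays and dilations were both used by Nazarov \cite{Na} to bound the Gaussian perimeter, and dilations also underlie \cite{CLMN}. We combine them to control all the curvatures at once. In this section $C$ depends only on $\lambda$ and $p$.

\begin{lemma}\label{lem:slab}
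Let $\lambda,p\in(0,1)$ and $\gamma_n(\lambda K)\ge p$. For $k\in\mathbb Z$ put $\Gamma_k=\{x\in\partial K:k\le b<k+1\}$. Then for all $t\ge0$,
\begin{equation}\label{eq:slab}
\int_{\Gamma_k}Q(t)\,da\le\exp\Bigl(\lambda tk-\tfrac12(1-\lambda)^2k^2+C(1+t+|k|)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For each $x\in\partial K$, the set $\lambda K$ lies in the half-space $\{\langle\cdot,\nu\rangle\le\lambda b\}$. Hence $\Phi(\lambda b)\ge p$, so that $\Gamma_k$ is empty unless $k\ge-C$. Also
\[
d_{\lambda K}(x+r\nu)\ge r+(1-\lambda)b.
\]
Thus the set $G=\{x+r\nu:x\in\Gamma_k,\ t<r<t+1\}$ lies in $\{d_{\lambda K}\ge s\}$, where $s=t+(1-\lambda)k\ge-C$. By \eqref{eq:iso} if $s>0$, and trivially otherwise,
\[
\gamma_n(G)\le\exp\bigl(-s^2/2+C(1+t+|k|)\bigr).
\]
Since $Q$ is nondecreasing on $[0,\infty)$, \eqref{eq:normal} gives
\[
\gamma_n(G)\ge\exp\bigl(-tk-t^2/2-C(1+t+|k|)\bigr)\int_{\Gamma_k}Q(t)\,da.
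\]
Finally, $tk+t^2/2-s^2/2=\lambda tk-(1-\lambda)^2k^2/2$.
\end{proof}

\begin{proposition}\label{prop:entire}
Under the same hypothesis, with $\tau=(1+\lambda)/(1-\lambda)$,
\[
|V_K(z)|\le\exp\bigl(\tfrac12\tau^2|z|^2+C(1+|z|)\bigr),\qquad z\in\mathbb C.
\]
\end{proposition}

\begin{proof}
Put $t=|z|$ and $s=|\operatorname{Re}z|$. We have $|Q(z)|\le Q(t)$ and $|e^{-z^2/2}|\le e^{(t^2-s^2)/2}$, and $|e^{-zb}|\le e^{s|k|+t}$ on $\Gamma_k$. Summing \eqref{eq:slab} over $k$ gives
\[
\log|V_K'(z)|\le\frac{t^2-s^2}2+\frac{(s+\lambda t)^2}{2(1-\lambda)^2}+C(1+t).
\]
The right side increases with $s\in[0,t]$, and at $s=t$ it equals $\tau^2t^2/2+C(1+t)$. Integrate from $0$ to $z$.
\end{proof}

\section{Preliminaries II: GMFs as volume integrals}\label{sec:infinite}

From now on $X$ is a separable Banach space, $|\cdot|$ is the norm of $H$, and $B_H$ is its closed unit ball, which is compact in $X$. The Hilbert--Schmidt norm is $\|\cdot\|$. Fix an orthonormal basis $(e_i)$ of $H$ given by elements of $X^*$, with coordinates $x_i$. Let $\pi_n$ be the projection onto $H_n=\operatorname{span}(e_1,\dots,e_n)\cong\R^n$, and let $H_0$ be the set of finite rational combinations of the $e_i$.

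As in \cite{TV}, $D$ is the Malliavin derivative, $\delta$ its adjoint and $L=-\delta D$. The Sobolev space $D^p_k$ has norm $\|\cdot\|_{p,k}$, and $D^{\infty-}_k=\bigcap_pD^p_k$. We use freely the Cameron--Martin theorem, the zero--one law for $H$-invariant sets, the log-concavity of Gaussian measures and Meyer's inequalities \cite{Bo,Nu}. We also use Carleman's inequality $|\dett(I+T)|\le e^{\|T\|^2/2}$ for the Carleman--Fredholm determinant.

\begin{definition}
A functional $F\in D^{\infty-}_2$ is \emph{nondegenerate above $u$} if there is $u_1<u$ with $\E[|DF|^{-p};F>u_1]<\infty$ for all $p$.
\end{definition}

For such $F$ we put, on $\{F>u_1\}$,
\begin{equation}\label{eq:eta}
\eta=\frac{DF}{|DF|},\qquad S=\frac{P\,D^2F\,P}{|DF|},\qquad\delta\eta=\frac{-LF+D^2F(\eta,\eta)}{|DF|},
\end{equation}
where $P$ is the orthogonal projection onto $\eta^\perp$. We also put
\[
Y_z=\dett(I+zS)\,e^{-z\,\delta\eta-z^2/2}=\sum_{j\ge0}\frac{z^j}{j!}c_j .
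\]
Each $c_j$ is a polynomial in $\delta\eta$ and the traces $\tr S^k$, $2\le k\le j$, so it has all moments on $\{F>u_1\}$. The GMFs of $A_u=\{F\le u\}$ are defined by
\begin{equation}\label{eq:GMF}
\M_0(A_u)=\mu(A_u),\qquad\M_j(A_u)=-\E[c_j;F>u],\quad j\ge1 .
\end{equation}
For $j=1$ this is the perimeter formula of \cite{CLMN}.

For $v\in D^{\infty-}_1(X;H)$, Ramer's Jacobian of $I+zv$ is
\[
\Lambda_z(v)=\dett(I+zDv)\,e^{-z\,\delta v-z^2|v|^2/2}=\sum_{j\ge0}\frac{z^j}{j!}q_j .
\]

\begin{lemma}\label{lem:mean}
We have $\E q_j=0$ for $j\ge1$. Let $F$ be as above, and let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,u_1]$ and eventually equal to $1$. Then $v=\psi(F)\eta$ belongs to $D^{\infty-}_1(X;H)$, and
\begin{equation}\label{eq:cutoff}
\Lambda_z(v)=\bigl(1+z\psi'(F)|DF|\bigr)Y_{z\psi(F)}\quad\text{on }\{F>u_1\},\qquad\Lambda_z(v)=1\quad\text{elsewhere}.
\end{equation}
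\end{lemma}

\begin{proof}
If $v$ is a smooth, compactly supported vector field on some $H_n$, then $I+rv$ is a diffeomorphism for small real $r$, and so $\E\Lambda_r(v)=1$. Hence $\E q_j=0$. Such fields are dense in $D^p_1(X;H)$. Moreover $q_j$ is a polynomial in $\delta v$, $|v|^2$ and $\tr(Dv)^k$, $2\le k\le j$, so $v\mapsto q_j\in L^1$ is continuous for large $p$. This proves the first claim.

The field $\psi(F)\eta$ is the limit in every $D^p_1$ of $\psi(F)DF/(|DF|^2+\eps)^{1/2}$, and
\[
Dv=\psi(F)\frac{P\,D^2F}{|DF|}+\psi'(F)|DF|\,\eta\otimes\eta,\qquad\delta v=\psi(F)\,\delta\eta-\psi'(F)|DF|.
\]
With respect to $H=\eta^\perp\oplus\R\eta$, the operator $Dv$ is block triangular, with diagonal blocks $\psi(F)S$ and $\psi'(F)|DF|$. This gives \eqref{eq:cutoff}.
\end{proof}

Choose $\psi=1$ near $u$. For bounded smooth $\phi$ with $\phi'$ supported near $u$, we have $\E\phi'(F)=\E[\phi(F)\,\delta(v/|DF|)]$. Therefore
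\begin{equation}\label{eq:density}
\mu(|F-u|\le\eps)=O(\eps).
\end{equation}

\begin{remark}\label{rem:same}
By Lemma \ref{lem:mean}, $\E[\psi^j(F)c_j]=-\E[(\psi^j)'(F)|DF|c_{j-1}]$. The coarea formula turns this into $\M_j(A_s)=\int_{\{F=s\}}c_{j-1}\,da$ for almost every $s>u_1$. Under the hypotheses of \cite{TV}, both sides are continuous on the set of $s$ where the density of $F$ is positive \cite[Theorem 4.1]{TV}. So \eqref{eq:GMF} agrees with the surface integrals of \cite[Theorem 4.2]{TV}.
\end{remark}

\section{Key ingredients for the tube formulae}\label{sec:key}

\subsection{Approximating a convex set}

For a Borel set $A\subset X$ let $d_A(x)=\inf\{|h|:h\in H,\ x+h\in A\}$. This function and the sets $A+\rho B_H$ are universally measurable.

\begin{lemma}\label{lem:approx}
Let $A$ be Borel and convex, with $\mu(\lambda A)>0$ for some $\lambda\in(0,1)$. Then $\mu(A)>0$, and almost surely the infimum defining $d_A$ may be restricted to $H_0$. There are smooth convex bodies $K_n\subset H_n$ such that
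\[
\gamma_n(K_n)\to\mu(A),\qquad\liminf_n\gamma_n(\lambda K_n)\ge\mu(\lambda A),\qquad d_{K_n}\circ\pi_n\to d_A\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Let $w$ have the law of $x-\pi_nx$ under $\mu$, and put $p_n^E(a)=\PP(a+w\in E)$ for $a\in H_n$. By martingale convergence, $p_n^E\circ\pi_n\to1_E$ almost surely. If $E$ is convex, then $p_n^E$ is log-concave, so $E^{(n)}=\{p_n^E\ge3/4\}$ is convex.

We first show that $A$ contains a ball of $H$. For large $n$, the convex set $(\lambda A)^{(n)}$ has positive measure. It therefore contains a ball of $H_n$, with center $a$ and radius $\eps\le1/4$, say. Let $|h|\le\eps$. Shifting $w$ by $h-\pi_nh$ changes its law by less than $1/4$ in total variation, so $\PP(a+h+w\in\lambda A)>1/2$. By symmetry, both points $a+h\pm w$ lie in $\lambda A$ for some $w$. Hence $a+h\in\lambda A$, as required.

Now $A=\lambda A+(1-\lambda)A$. It follows that $\mu(A)>0$, and that for $x\in\lambda A+H$ the convex set $\{h\in H:x+h\in A\}$ has nonempty interior in $H$. The points of $H_0$ in this set are then dense in it. Since $\mu(\lambda A+H)=1$, the claim about $H_0$ follows.

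Next we check the three limits for the sets $A^{(n)}$. The first is clear. If $p_n^{\lambda A}(a)\ge7/8$, then with probability at least $3/4$ both points $(a\pm w)/\lambda$ lie in $A$. In that case so does $a/\lambda+w$, which lies between them. Thus $a\in\lambda A^{(n)}$, which gives the second limit.

For the third, $a\in A^{(n)}+\rho B_n$ implies $p_n^{A+\rho B_H}(a)\ge3/4$. Taking $\rho$ rational gives $\liminf d_{A^{(n)}}\circ\pi_n\ge d_A$ almost surely. Conversely, for almost every $x$ and every $h\in H_0$ with $x+h\in A$, we have $\pi_n(x+h)\in A^{(n)}$ for large $n$. So $\limsup d_{A^{(n)}}\circ\pi_n\le d_A$ almost surely.

Finally, intersect $A^{(n)}$ with a large ball and approximate it in the Hausdorff metric by a smooth convex body $K_n$. We can do this so that the two measures, and the distance function in $L^1(\gamma_n)$, change by at most $2^{-n}$.
\end{proof}

\subsection{The tube of an $H$-convex functional}

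Let $F\in D^{\infty-}_2$ be $H$-convex. This means that for all $h,k\in H$ and $\alpha\in[0,1]$,
\[
F(x+\alpha h+(1-\alpha)k)\le\alpha F(x+h)+(1-\alpha)F(x+k)\quad\text{a.s.}
\]
Let $u>\essinf F$. Since $F$ is defined only almost everywhere, we follow \cite{TV} and measure distances along a countable dense set:
\[
d_u(x)=\inf\{|h|:h\in H_0,\ F(x+h)\le u\},\qquad\Tube(A_u,\rho)=\{d_u\le\rho\}.
\]
The function $d_u$ has a Borel version such that $d_u(x+h)\le d_u(x)+|h|$ for \emph{all} $x\in X$ and $h\in H$ (cf.\ \cite{ES}). Indeed, the conditional expectation of $d_u\wedge R$ given $\pi_n$ has a $1$-Lipschitz version on $H_n$. Take the upper limit in $n$, and then the supremum over integers $R$. We use this version. By \eqref{eq:iso} it has Gaussian tails.

\begin{lemma}\label{lem:support}
For almost every $x$ and all $k\in H$,
\begin{equation}\label{eq:support}
|DF(x)|\,d_u(x+k)\ge F(x)-u+\langle DF(x),k\rangle .
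\end{equation}
Let $\essinf F<u_0<u_1$. Then $\E[|DF|^{-p};F\ge u_1]$ is bounded in terms of $p$, $u_1-u_0$ and a lower bound for $\mu(F\le u_0)$. In particular $F$ is nondegenerate above $u$.
\end{lemma}

\begin{proof}
Convexity gives $F(x+h)\ge F(x)+\langle DF(x),h\rangle$ for almost every $x$ and all $h\in H_0$. If $h,k\in H_0$ and $F(x+k+h)\le u$, it follows that $|DF(x)|\,|h|\ge F(x)-u+\langle DF(x),k\rangle$. This proves \eqref{eq:support} for $k\in H_0$, and continuity in $k$ extends it to $H$. Taking $k=0$ at the level $u_0$ gives $|DF|^{-1}\le d_{u_0}/(u_1-u_0)$ on $\{F\ge u_1\}$. Now apply \eqref{eq:iso}.
\end{proof}

By \eqref{eq:density}, $\mu(F=u)=0$. Since $h\mapsto F(\cdot+h)$ is continuous in probability, any other countable dense subset of $H$ gives the same $d_u$ almost surely.

\subsection{A change of measure inequality}

Fix $u_1\in(\essinf F,u)$. Take $\psi$ as in Lemma \ref{lem:mean}, with $\psi=1$ on $[u,\infty)$, and put $v=\psi(F)\eta$ and $\Lambda_\rho=\Lambda_\rho(v)$. Instead of moving one hypersurface, we move the whole space by $I+\rho v$. We only need an inequality of Fatou type, of a kind familiar from \cite{UZ}.

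\begin{proposition}\label{prop:fatou}
For every $\rho\ge0$ we have $\Lambda_\rho\ge0$ and
\begin{equation}\label{eq:two}
\E[\Lambda_\rho;F\le u]\le\mu(\Tube(A_u,\rho))\le1-\E[\Lambda_\rho;F>u].
\end{equation}
\end{proposition}

\begin{proof}
Let $F_n$ be obtained by applying the Ornstein--Uhlenbeck semigroup at time $1/n$ to $\E[F\mid\pi_n]$. It is a smooth convex function on $H_n$, and $F_n\to F$ in every $D^p_2$. Lemma \ref{lem:support} applies to $F_n$ uniformly for large $n$. Hence the smooth fields $v_n=\psi(F_n)\nabla F_n/|\nabla F_n|$ are bounded in every $D^p_1$. They and their derivatives converge in probability, so $v_n\to v$ in every $D^p_1$. Thus $\Lambda_\rho(v_n)\to\Lambda_\rho$ in probability. Also $\Lambda_\rho(v_n)\ge0$, by \eqref{eq:cutoff} and convexity.

The map $I+\rho v_n$ is injective. Suppose that it sends $x$ and $x'$ to $y$, with $F_n(x)\le F_n(x')$. Then $x'$ is the point nearest to $y$ in the convex set $\{F_n\le F_n(x')\}$. The point $x$ lies in this set, and
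\[
|y-x|=\rho\psi(F_n(x))\le\rho\psi(F_n(x'))=|y-x'|.
\]
So $x=x'$.

By the change of variables formula, $\E[\phi(x+\rho v_n)\Lambda_\rho(v_n)]\le\E\phi$ for every bounded continuous $\phi\ge0$ on $X$. By Fatou's lemma the same holds for $v$. That is, the image of $\Lambda_\rho\,\mu$ under $I+\rho v$ is at most $\mu$.

For almost every $x\in A_u$ we have $d_u(x+\rho v)\le d_u(x)+\rho=\rho$. For almost every $x\notin A_u$ we have $v=\eta$, and \eqref{eq:support} gives $d_u(x+\rho v)>\rho$. These two facts give the two inequalities.
\end{proof}

\section{Wiener tube formulae}\label{sec:tube}

\subsection{Convex sets}

\begin{theorem}\label{thm:convex}
Let $A\subset X$ be a Borel convex set with $\mu(\lambda A)\ge p>0$ for some $\lambda\in(0,1)$. There are real numbers $\M_j(A)$, with $\M_0(A)=\mu(A)$, such that
\begin{equation}\label{eq:tube}
\mu(A+\rho B_H)=\sum_{j\ge0}\frac{\rho^j}{j!}\M_j(A)\qquad\text{for all }\rho\ge0 .
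\end{equation}
With $C$ depending only on $\lambda$ and $p$,
\begin{equation}\label{eq:growth}
|\M_j(A)|\le e^{C\sqrt j}\Bigl(\frac{1+\lambda}{1-\lambda}\Bigr)^j\sqrt{j!}\,.
\end{equation}
The hypothesis holds for every $\lambda$, with some $p>0$, if $A$ has nonempty interior. If in addition $A\ne X$, then
\begin{equation}\label{eq:sharp}
\limsup_{j\to\infty}\bigl(|\M_j(A)|/\sqrt{j!}\bigr)^{1/j}=1 .
\end{equation}
\end{theorem}

\begin{proof}
Take $K_n$ from Lemma \ref{lem:approx}. For large $n$, Proposition \ref{prop:entire} applies with $p/2$ in place of $p$. By Montel's theorem, a subsequence of $V_{K_n}$ converges locally uniformly to an entire function $V$ that obeys the same bound, and $V(0)=\mu(A)$. Almost sure convergence of the distances gives
\[
\mu(d_A<\rho)\le V(\rho)\le\mu(d_A\le\rho),\qquad\rho>0.
\]
Since $V$ is continuous, both are equalities. The measure $\mu(A+\rho B_H)$ lies between the outer terms, so \eqref{eq:tube} holds with $\M_j(A)=V^{(j)}(0)$. Cauchy's estimate on the circle $|z|=\sqrt j/\tau$ and Stirling's formula give \eqref{eq:growth}.

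If $A$ has nonempty interior, so does $\lambda A$, and $\mu$ has full support. Letting $\lambda\to0$ shows that the upper limit $\ell$ in \eqref{eq:sharp} is at most $1$. By the usual formula for the type in terms of Taylor coefficients, $1-V$ has type $\ell^2/2$ with respect to the order $2$.

If $A\ne X$, then $A$ lies in a closed half-space, so $1-V$ is not identically zero. Its indicator
\[
h(\theta)=\limsup_{r\to\infty}r^{-2}\log|1-V(re^{i\theta})|
\]
therefore satisfies $h(0)+h(\pi/2)\ge0$ \cite[Chapter I]{Le}. By \eqref{eq:iso}, $h(0)\le-1/2$. Hence $\ell^2/2\ge h(\pi/2)\ge1/2$.
\end{proof}

\begin{corollary}
Let $F:X\to(-\infty,\infty]$ be Borel, convex, and finite on a linear subspace of full measure. Then \eqref{eq:tube} holds for $A=\{F\le u\}$ whenever $u>\essinf F$.
\end{corollary}

\begin{proof}
On that subspace, $F(x/\lambda)\to F(x)$ as $\lambda\uparrow1$. So $\liminf_{\lambda\uparrow1}\mu(\lambda A)\ge\mu(F<u)>0$.
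\end{proof}

\begin{remark}\label{rem:ball}
The corollary covers all measurable seminorms, and also $F(\omega)=\int_0^1\omega^2$ on the classical Wiener space. For the latter, the eigenvalues of $D^2F$ are of order $i^{-2}$. This gives $\mu(|DF|\le\eps)\ge\exp(-C\eps^{-2/3}\log(1/\eps))$ for small $\eps$, while $\|D\eta\|\ge c/|DF|$. So the second condition in \eqref{eq:TV} fails for every $\rho\ne0$.
\end{remark}

\subsection{$H$-convex functionals}

\begin{theorem}\label{thm:Hconvex}
Let $F\in D^{\infty-}_2$ be $H$-convex, let $\essinf F<u_1<u$, and define $\M_j(A_u)$ by \eqref{eq:GMF}.
\begin{enumerate}
\item[(a)] For every $n\ge1$ there is $C_n$ such that, for all $\rho\ge0$,
\[
\Bigl|\mu(\Tube(A_u,\rho))-\sum_{j<n}\frac{\rho^j}{j!}\M_j(A_u)\Bigr|\le C_n\rho^n .
\]
\item[(b)] We have $\mu(\Tube(A_u,\rho))=\sum_{j\ge0}\rho^j\M_j(A_u)/j!$ whenever
\begin{equation}\label{eq:abs}
\sum_{j\ge0}\frac{\rho^j}{j!}\,\E\bigl[(1+|DF|)\,|c_j|\,;F>u_1\bigr]<\infty .
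\end{equation}
\item[(c)] If $\E[\exp(\rho_0|\delta\eta|+\rho_0^2\|S\|^2/2);F>u_1]<\infty$, then \eqref{eq:abs} holds for all $\rho<\rho_0$.
\end{enumerate}
\end{theorem}

Since $\|S\|\le\|D\eta\|$, condition \eqref{eq:TV} implies the hypothesis of (c) for some $\rho_0>0$. In view of Remark \ref{rem:same}, we recover \cite[Theorem 5.1]{TV}. By (a) and Lemma \ref{lem:approx}, our two definitions of the GMFs agree whenever both apply.

\begin{proof}
Let $v$ be as in Proposition \ref{prop:fatou}, and let $q_j$ be the coefficients of $\Lambda_z(v)$. On $\{F>u\}$ we have $q_j=c_j$. So Lemma \ref{lem:mean} gives $\E[q_j;F\le u]=\M_j(A_u)$ for all $j\ge0$.

(a) Put $R=1+|\delta v|+\|Dv\|$, which has all moments, and $T=\sum_{j<n}\rho^jq_j/j!$. Carleman's inequality gives $|\Lambda_z|\le e^2$ for $|z|\le1/R$, and hence $|q_j|\le e^2j!R^j$. If $\rho R\le1/2$, then $|\Lambda_\rho-T|\le2e^2(\rho R)^n$. If $\rho R>1/2$, then $|T|\le C_n(\rho R)^n$ and $\Lambda_\rho\ge0$. In both cases
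\[
\Lambda_\rho\ge T-C_n(\rho R)^n.
\]
Insert this in both sides of \eqref{eq:two}. Since $\E T=1$, both resulting bounds are within $C_n\rho^n\E R^n$ of $\E[T;F\le u]$.

(b) By \eqref{eq:cutoff} and \eqref{eq:abs}, the series $\Lambda_\rho=\sum_j\rho^jq_j/j!$ converges in $L^1$. Hence $\E\Lambda_\rho=1$, and the two sides of \eqref{eq:two} coincide.

(c) Take $\rho<\rho'<\rho_0$. The inequalities of Cauchy and Carleman give
\[
\sum_j\frac{\rho^j}{j!}|c_j|\le C\exp\bigl(\rho'|\delta\eta|+\rho'^2\|S\|^2/2\bigr).
\]
The right side lies in $L^{\rho_0/\rho'}$ on $\{F>u_1\}$. Apply H\"older's inequality.
\end{proof}

\subsection{A smooth set with no tube formula}

The next example is a rounded cube, in the spirit of the cube of infinite perimeter in \cite{CLMN}. It shows that some hypothesis is needed in Theorem \ref{thm:Hconvex}(b). It also shows that $\lambda=1$ cannot be allowed in Theorem \ref{thm:convex}, even when all the GMFs are finite.

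\begin{theorem}\label{thm:counter}
Let $\dim H=\infty$. There is a convex, lower semicontinuous $F:X\to(-\infty,\infty]$ that belongs to every $D^p_l$ and satisfies $|DF|\ge1$, such that $A=\{F\le0\}$ has positive measure and $V(\rho)=\mu(\Tube(A,\rho))$ is not the sum of a power series on any interval $[0,\rho_0]$.
\end{theorem}

\begin{proof}
Let $\zeta$ be smooth and convex, zero on $(-\infty,0]$ and positive on $(0,\infty)$, with each derivative of positive order bounded. We shall choose $2\le a_1<a_2<\cdots$ inductively. Take disjoint finite sets $I_k\subset\{2,3,\dots\}$ with
\[
\eps_k:=|I_k|\,(1-\Phi(a_k))\in[a_k^{-k},2a_k^{-k}],
\]
which is possible when $a_k$ is large. Put
\[
G_k=\sum_{i\in I_k}\zeta\bigl(a_k(x_i-a_k)\bigr),\qquad F_k=x_1+\sum_{l<k}G_l,\qquad F=x_1+\sum_lG_l .
\]
Given $x_i>a$, the variable $a(x_i-a)$ is stochastically smaller than a standard exponential. So Rosenthal's inequality gives $\|G_k\|_{p,l}\le C_{p,l}\,a_k^l\eps_k^{1/p}$, which is summable in $k$. Thus $F$ has the stated regularity. Also $|DF|\ge1$ and $\mu(A)>0$, because of the term $x_1$.

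Let $d$ and $d^{(k)}$ be the distances to $A$ and to $\{F_k\le0\}$. By Theorem \ref{thm:convex}, $V_k(\rho)=\mu(d^{(k)}\le\rho)$ is entire. Put $W=V_k-V\ge0$. Below, $c_k$ and $C_k$ are positive constants that depend only on $k$ and on the choices made before step $k$.

If $-\zeta(1)<F_k\le0$ and $x_i>a_k+1/a_k$ for some $i\in I_k$, then $F>0$. These two events are independent, so
\[
W(0)\ge c_ka_k^{-k}.
\]

Almost surely, only finitely many coordinates exceed their thresholds. Lowering those in the blocks $I_l$, $l\ge k$, shows that
\[
(d^{(k)})^2\le d^2\le(d^{(k)})^2+R_k,\qquad R_k=\sum_{l\ge k}\sum_{i\in I_l}(x_i-a_l)_+^2 .
\]
This holds whether $d$ is computed along $H$ or along $H_0$. The variable $R_k$ is independent of $d^{(k)}$, and $\E R_k\le\sum_{l\ge k}2\eps_la_l^{-2}\le8a_k^{-k-2}$. Put $r_k=a_k^{-1/2}$. For $r_k\le r\le1$,
\[
W(r)\le\mu\bigl(r^2-R_k<(d^{(k)})^2\le r^2\bigr)\le\mu(R_k\ge r^2)+\frac{\E R_k}r\sup_{[0,1]}V_k'\le C_ka_k^{-k-1}.
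\]

Let $\Delta$ be the forward difference at $0$ of order $n=2k+1$ and step $r_k$, and require $nr_k\le1/k$. Then $|\Delta V_k|\le C_kr_k^n=C_ka_k^{-k-1/2}$, while $|\Delta W|\ge c_ka_k^{-k}-2^nC_ka_k^{-k-1}$. So we can choose $a_k$ so large that
\[
|\Delta V|/r_k^n\ge\tfrac12c_ka_k^{1/2}\ge n^n\,n!\,.
\]
If $V$ were the sum of a power series near $0$, the left side would be at most $C^nn!$ for all large $k$. This is a contradiction.
\end{proof}

\section{Applications to random fields}\label{sec:app}

Let $M$ be a compact $m$-manifold without boundary. Let $\xi$ be a centered, unit variance Gaussian field on $M$ with smooth covariance, and suppose that $(v,w)\mapsto\E[v\xi\,w\xi]$ is a Riemannian metric. All geometry on $M$ refers to this metric. With independent copies $\xi_i$ of $\xi$, put
\[
y(t)=\sum_i\xi_i(t)e_i .
\]
Each $y(t)$ has law $\mu$, and by Kolmogorov's criterion we may take $y:M\to X$ continuous. On the classical Wiener space, $y(t)$ is the Brownian path $B^t(\cdot)$ of \cite{TV}.

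\begin{theorem}\label{thm:gkf}
Let $F\in D^{\infty-}_2$ be nondegenerate above $u$. Then $f=F\circ y$ has a $C^1$ version, $u$ is almost surely a regular value of $f$, and $\chi\{f\le u\}$ is integrable, with
\[
\E\,\chi\{f\le u\}=\sum_{j=0}^m(2\pi)^{-j/2}\LK_j(M)\,\M_j(A_u).
\]
\end{theorem}

Applying this to $-F$ gives \cite[Theorem 6.1]{TV}, whose proof also uses unit variance and counts only interior critical points. We need neither \eqref{eq:TV} nor isotropy, and $F$ need not be a stochastic integral.

\begin{theorem}\label{thm:gkfconvex}
Let $A\subset X$ be closed and convex, with nonempty interior. Almost surely the compact set $y^{-1}(A)$ has finite dimensional rational \v Cech cohomology. Its Euler characteristic is integrable, and
\[
\E\,\chi\bigl(y^{-1}(A)\bigr)=\sum_{j=0}^m(2\pi)^{-j/2}\LK_j(M)\,\M_j(A).
\]
\end{theorem}

We use the following facts from \cite[Sections 12.2--12.4]{AT}. At each point, in an orthonormal frame, the variables $\xi$, $\nabla\xi$ and $\nabla^2\xi+\xi I$ are independent, and $\nabla\xi$ is standard normal. The polynomial $\Pi_t(s)=\E\det(\nabla^2\xi(t)+sI)$ satisfies
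\begin{equation}\label{eq:LK}
(2\pi)^{-m/2}\int_M\Pi_t(s)\,dt=\sum_{j=0}^m(2\pi)^{-j/2}\LK_j(M)\,s^j,\qquad\LK_0(M)=\chi(M).
\end{equation}
We also use the Kac--Rice formula \cite[Chapter 6]{AW}. A smooth Gaussian field $g$ whose gradient has a nondegenerate law at each point is almost surely Morse, and its mean number of critical points is $\int p_{\nabla g}(0)\,\E[|\det\nabla^2g|\mid\nabla g=0]$. The same formula without the absolute value gives the mean signed count.

\begin{lemma}\label{lem:jets}
Let $F\in D^{\infty-}_2$. Then $f$ has a version with $\E\|f\|^p_{W^{2,p}(M)}\le C_p\|F\|^p_{p,2}$ for all $p\ge2$. Suppose that $F$ is nondegenerate above $u$. Then $u$ is almost surely a regular value of $f$. For almost every $t$, given $y(t)$ with $F(y(t))>u_1$, the pair $(\nabla f,\nabla^2f)$ at $t$ has the law of
\begin{equation}\label{eq:jets}
|DF|\,\bigl(U,\ N+aUU^T+UW^T+WU^T\bigr),\qquad N=\sum_i\sigma_i(U_iU_i^T-I)-\delta\eta\,I+Z .
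\end{equation}
Here the $\sigma_i$ are the eigenvalues of $S$ on $\eta^\perp$. The vectors $U,U_i$ are standard normal in $\R^m$, the matrix $Z$ has the law of $\nabla^2\xi(t)+\xi(t)I$, and all of these are independent. Also $W=\sum_ia_iU_i$, with $a^2+\sum_ia_i^2\le\|D^2F\|^2/|DF|^2$.
\end{lemma}

\begin{proof}
Put $U_i=\nabla\xi_i$ and $Z_i=\nabla^2\xi_i+\xi_iI$. For a polynomial $F$, the chain rule gives
\[
\nabla f=\sum_i\partial_iF\,U_i,\qquad\nabla^2f=\sum_{i,j}\partial_{ij}F\,(U_iU_j^T-\delta_{ij}I)+LF\,I+\sum_i\partial_iF\,Z_i .
\]
Given $y(t)$, these are Gaussian polynomials of degree at most two. Their conditional $L^p$ norms are therefore at most $C_p(|DF|+\|D^2F\|+|LF|)$. Meyer's inequalities give the Sobolev bound. By density, the bound and the two formulae extend to all $F\in D^{\infty-}_2$. The conditional law does not depend on the orthonormal basis of $H$. Choosing $\eta$ and the eigenvectors of $S$ as the basis, and using \eqref{eq:eta}, we get \eqref{eq:jets}.

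For the regular value we use Bulinskaya's argument. Fix $\alpha\in(1-\frac1{2m},1)$. By Sobolev embedding, $f\in C^{1,\alpha}$. Suppose that $\|f\|_{C^{1,\alpha}}\le R$ and that $f$ has a critical point at level $u$. Then for small $\eps$ the set $\{|f-u|\le CR\eps,\ |\nabla f|\le CR\eps^\alpha\}$ has volume at least $c\eps^m$. By \eqref{eq:jets}, \eqref{eq:density} and Cauchy--Schwarz, its mean volume is at most
\[
C_R\,\eps^{\alpha m}\,\E\bigl[|DF|^{-m};|F-u|\le CR\eps\bigr]=O(\eps^{\alpha m+1/2})=o(\eps^m).
\]
So this event has probability zero, for every $R$.
\end{proof}

The field $f$ need not be $C^2$, so we cannot simply count its critical points. We use instead an exact integral formula. It is a probabilistic form of the Mathai--Quillen formula \cite{MQ}; exact Kac--Rice formulae in a similar spirit appear in \cite{AP}.

Let $J=(u,u')$ with $u<u'\le\infty$. Let $h\in C^1(M)$ have the finite endpoints of $J$ as regular values. Put
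\[
\chi_J(h)=\chi\{h\le u'\}-\chi\{h\le u\},\qquad\beta_J(h)=\dim H^*(\{h\le u'\},\{h\le u\};\mathbb Q).
\]
Both are unchanged by $C^1$-small perturbations of $h$, and $|\chi_J|\le\beta_J$.

\begin{proposition}\label{prop:KR}
If $F\in D^{\infty-}_2$ is nondegenerate above $u$, then
\begin{align*}
\E\chi_J(f)&=(2\pi)^{-m/2}\int_M\E[\det N;F\in J]\,dt,\\
\E\beta_J(f)&\le(2\pi)^{-m/2}\int_M\E[|\det N|;F\in J]\,dt<\infty .
\end{align*}
\end{proposition}

\begin{proof}
Put $w(s)=(s-u)(u'-s)$, or $w(s)=s-u$ if $u'=\infty$, and let $\theta$ be a primitive of $1/w$ on $J$. Let $\xi'$ be an independent copy of $\xi$, with expectation $\E'$. Let $\varphi_\sigma$ be the density of $N(0,\sigma^2I)$ on $\R^m$.

First let $h$ be smooth and deterministic, and fix $\eps>0$. The Gaussian field $g=\theta(h)+\eps\xi'$ on $\{h\in J\}$ is almost surely Morse. It tends to $-\infty$ at $\{h=u\}$ and to $+\infty$ at $\{h=u'\}$, and near these levels it increases along $\nabla h$. By Morse theory, $\chi_J(h)$ is the signed number of critical points of $g$, and $\beta_J(h)$ is at most their total number. The Kac--Rice formula gives
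\begin{equation}\label{eq:exact}
\chi_J(h)=\int_{\{h\in J\}}\varphi_{\eps w(h)}(\nabla h)\,\E'\det\Bigl(\nabla^2h-\frac{w'(h)}{w(h)}\nabla h\,\nabla h^T+\eps w(h)\nabla^2\xi'\Bigr)\,dt .
\end{equation}
It also bounds $\beta_J(h)$ by the same integral with $|\det|$.

Extend the integrands by zero where $h\notin J$. They are continuous in $(t,h,\nabla h,\nabla^2h)$ as long as $(h,\nabla h)$ avoids $(u,0)$ and $(u',0)$, and they grow at most like $|\nabla^2h|^m$. By smooth approximation, both statements therefore hold for $h\in W^{2,p}$, $p>m$, with the same regular values. So they hold almost surely for $h=f$.

Take expectations, condition on $y(t)$, and use \eqref{eq:jets}. Put $\sigma=\eps w(F)/|DF|$ and substitute $U=\sigma x$. On $\{F\in J\}$, the conditional mean of the integrand in \eqref{eq:exact} becomes
\[
\int_{\R^m}\varphi_1(\sigma x)\varphi_1(x)\,\E\det\Bigl(N+\bigl(\sigma^2a-\eps\sigma w'(F)\bigr)xx^T+\sigma(xW^T+Wx^T)+\sigma\nabla^2\xi'\Bigr)\,dx .
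\]
On this event $w'(F)$ is bounded, and $N$, $W$, $a$ and $\sigma/\eps$ have all moments, uniformly in $t$. This justifies the use of Fubini's theorem. Letting $\eps\to0$ and using dominated convergence gives the first formula. The same argument with $|\det|$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gkf}]
It remains to compute $\E[\det N\mid y(t)]$, as is done in finite dimensions in \cite{Ta}. For a fixed symmetric matrix $T$ we have $\det(T+\sigma UU^T)=\det T+\sigma U^T\operatorname{adj}(T)U$. Hence
\begin{equation}\label{eq:rankone}
\E\det(T+sI+\sigma UU^T)=(1+\sigma\partial_s)\det(T+sI).
\end{equation}
Apply this to each $\sigma_i$ in turn, first for $S$ of finite rank and then by Hilbert--Schmidt approximation. We obtain
\[
\E[\det(N+sI)\mid y(t)]=\dett(I+S\partial_s)\,e^{-\delta\eta\,\partial_s}\,\E\det(Z+sI),
\]
where power series in $\partial_s$ act on polynomials in $s$. Since $\nabla^2\xi=Z-\xi I$ with $\xi$ independent of $Z$, we have $\E\det(Z+sI)=e^{-\partial_s^2/2}\Pi_t(s)$. Therefore
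\[
\E[\det N\mid y(t)]=\sum_{j=0}^m\frac{c_j}{j!}\Pi_t^{(j)}(0).
\]
Proposition \ref{prop:KR} with $J=(u,\infty)$, together with \eqref{eq:LK}, now gives
\[
\chi(M)-\E\chi\{f\le u\}=\sum_{j=0}^m(2\pi)^{-j/2}\LK_j(M)\,\E[c_j;F>u].
\]
By \eqref{eq:GMF}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gkfconvex}]
The function $d_A$ is convex and finite on $X$, and it vanishes on an open set, so it is continuous. Put $F=d_A^2/2$ and $M_\rho=\{t:d_A(y(t))\le\rho\}$. Take $K_n$ from Lemma \ref{lem:approx} with $\lambda=1/2$, and put $F_n=d_{K_n}^2\circ\pi_n/2$. Constants below do not depend on $n$, which is taken large.

\emph{Step 1: the formula for tubes.} At the point $x+r\nu$ outside $K_n$, the Hessian of $F_n$ has eigenvalues $1$ and $\vartheta_i=r\kappa_i/(1+r\kappa_i)\in[0,1]$. Hence
\[
2^{\|D^2F_n\|^2}\le2\prod_i(1+\vartheta_i)=2Q(2r)/Q(r).
\]
By \eqref{eq:normal} and Lemma \ref{lem:slab},
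\[
\E\,2^{\|D^2F_n\|^2}\le1+2\sum_k\int_0^\infty\exp\bigl(-r^2/2-k^2/8+C(1+r+|k|)\bigr)\,dr\le C .
\]
Also $|DF_n|=d_{K_n}$ has uniformly Gaussian tails. So $F_n$ is bounded in every $D^p_2$ and converges to $F$ in every $L^p$. It follows that $F\in D^{\infty-}_2$.

Let $\rho>0$ and let $V$ be the entire function in \eqref{eq:tube}. By Lemma \ref{lem:support}, $F$ is nondegenerate above $\rho^2/2$. By Theorem \ref{thm:Hconvex}(a), the GMFs of $\{F\le\rho^2/2\}=A+\rho B_H$ are $V^{(j)}(\rho)$. Theorem \ref{thm:gkf} gives
\begin{equation}\label{eq:gkftube}
\E\chi(M_\rho)=\sum_{j=0}^m(2\pi)^{-j/2}\LK_j(M)\,V^{(j)}(\rho).
\end{equation}

\emph{Step 2: the topology rarely changes at small radii.} Let $0<\rho\le1$ and $J=(\rho^2/8,\rho^2/2)$. We claim that
\begin{equation}\label{eq:betti}
\E\beta_J(F\circ y)\le C\rho .
\end{equation}
For $F_n$ at the point $x+r\nu$, we have $\sigma_i=\kappa_i/(1+r\kappa_i)$ and $\delta\eta=b+r-\sum_i\sigma_i$. Thus $N=\Sigma+T$, where
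\[
\Sigma=\sum_i\sigma_iU_iU_i^T\ge0,\qquad T=Z-(b+r)I .
\]
With $s=1+\|T\|$ we have $-(\Sigma+sI)\le N\le\Sigma+sI$, so $|\det N|\le\det(\Sigma+sI)\le s^m\det(\Sigma+I)$. By \eqref{eq:rankone}, conditionally on $y(t)$,
\[
\E\det(\Sigma+I)\le m!\prod_i(1+\sigma_i)=m!\,Q(r+1)/Q(r).
\]
Since $\Sigma$ and $T$ are conditionally independent, Proposition \ref{prop:KR}, \eqref{eq:normal} and Lemma \ref{lem:slab} give
\[
\E\beta_J(F_n\circ y)\le C\int_0^\rho\int_{\partial K_n}(1+|b|)^m\,Q(r+1)\,e^{-rb}\,da\,dr\le C\rho .
\]

Fix $p>m$. By Lemma \ref{lem:jets}, the fields $F_n\circ y$ are bounded in $L^p(\PP;W^{2,p}(M))$. They converge to $F\circ y$ in $L^p(\PP;L^p(M))$. The embedding $W^{2,p}\subset C^1$ is compact, so by interpolation they converge in $C^1$, in probability. The endpoints of $J$ are almost surely regular values of $F\circ y$. Hence $\beta_J(F_n\circ y)\to\beta_J(F\circ y)$ in probability, and Fatou's lemma gives \eqref{eq:betti}.

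\emph{Step 3: the limit.} Put $\rho_k=2^{-k}$ and $\beta_k=\dim H^*(M_{\rho_k},M_{\rho_{k+1}};\mathbb Q)$. By \eqref{eq:betti}, $\E\sum_k\beta_k<\infty$. So almost surely the inclusions $M_{\rho_{k+1}}\subset M_{\rho_k}$ induce isomorphisms in cohomology for all large $k$. These sets are compact $C^1$ manifolds with boundary, and their intersection is $y^{-1}(A)$. By the continuity of \v Cech cohomology, $y^{-1}(A)$ has the cohomology of $M_{\rho_k}$ for all large $k$. Moreover,
\[
|\chi(y^{-1}(A))-\chi(M_{\rho_k})|\le\sum_{l\ge k}\beta_l\to0\quad\text{in }L^1 .
\]
Let $\rho=\rho_k\to0$ in \eqref{eq:gkftube}.
\end{proof}

\begin{remark}
The dilation hypothesis in Theorem \ref{thm:convex} is sufficient, and we do not claim that it is necessary. As in \cite{TV}, we have treated only the Euler characteristic of the excursion sets, and not their higher Lipschitz--Killing curvatures.
\end{remark}

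\end{document}
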